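\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ei}{Ei}
\numberwithin{equation}{section}

\begin{document}

\title[The least type of entire functions with zeros on a ray]
{On the least type of entire functions with zeros on a ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Entire function, least type, upper density of zeros, primary factor}
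\subjclass{30D15; 30D20, 31A05}

\begin{abstract}
Fix a non-integer $\rho>0$ and let $s(\rho)$ be the infimum of the types of entire functions of order $\rho$ whose zeros are positive and have upper density $1$. A.~Yu.~Popov calculated $s(\rho)$ for $\rho<1$ and showed that for $\rho>1$ it stays between two positive constants. We solve his extremal problem asymptotically. We prove that $s(\rho)$ tends to $\max_x e^{-x}\Re\Ei(x+\pi i/2)=0.5326\ldots$ as $\rho\to\infty$, and we find the next term, which depends on the fractional part of $\rho$. We also calculate the limit of $s(\rho)$ from the left at every integer $n\ge2$ and show that the infimum of $s(\rho)$ over $\rho>1$ is $1/2$. The value of $s(\rho)$ at an individual $\rho>1$ remains unknown.
\end{abstract}

\maketitle

\section{Introduction}

The {\it type} of an entire function $f$ with respect to an order $\rho>0$ and the {\it upper density} of its zeros are
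$$
\si(f)=\limsup_{r\to\infty}r^{-\rho}\log\max_{|z|=r}|f(z)|,\qquad
\Delta(f)=\limsup_{r\to\infty}r^{-\rho}n_f(r),
$$
where $n_f(r)$ is the number of zeros in $|z|\le r$. The basic relation between them is classical, see \cite{Le} and the survey \cite{Po3}.

\begin{theorem}[Valiron, Levin]
One always has $\si(f)\ge\Delta(f)/(e\rho)$, and for every $\rho>0$ the constant $1/(e\rho)$ is best possible.
\end{theorem}

One expects a better constant if the zeros are confined to a ray. For non-integer $\rho$ put
$$
s(\rho)=\inf\{\si(f):\ \text{all zeros of $f$ are positive and }\Delta(f)=1\}.
$$
(For integer $\rho$ all such functions have infinite type by Lindel\"of's theorem.) The next statement combines the results of \cite{Po1} and \cite{Po2}.

\begin{theorem}[Popov]
For $0<\rho<1$ one has $s(\rho)=\max_{t>0}t^{-\rho}\log(1+t)$. On the set of non-integer $\rho>1$ the function $s(\rho)$ is bounded from above and bounded away from zero.
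\end{theorem}

The first part has since been refined in several directions, see e.g.\ \cite{BS}, \cite{Br}. The second part leaves two questions.

\begin{Prob}\label{pb:1}
Calculate $s(\rho)$ for $\rho>1$.
\end{Prob}

\begin{Prob}\label{pb:2}
What is the best lower bound for $s(\rho)$ valid for all $\rho>1$? Does $s(\rho)$ have a limit as $\rho\to\infty$, and what is it?
\end{Prob}

We settle Problem~\ref{pb:2}. We do not obtain an exact answer to Problem~\ref{pb:1}, but we determine $s(\rho)$ up to $o(1/\rho)$ and find its left limits at all integers.

\begin{definition}
For $n=2,3,\ldots$ let
$$
L_n(z)=\log|1-z|+\Re\sum_{k=1}^{n-1}\frac{z^k}{k}
$$
be the logarithm of the modulus of the Weierstrass primary factor of genus $n-1$. Put $U_n(w)=L_n(e^{w/n})$ and $U_\infty(w)=\Re\Ei(w)$, where $\Ei(w)=\int_{-\infty}^w e^u\,du/u$. For $2\le n\le\infty$ define
$$
\si_n=\max_{x\in\bR}e^{-x}U_n(x+\pi i/2).
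$$
\end{definition}

We will see that the maximum is attained at a single point $x_n>0$, and that $\si_n$ increases with $n$. One has $\si_2=1/2$, and numerically
$$
\si_3\approx0.518,\qquad \si_\infty\approx0.5326,\qquad x_\infty\approx0.6940 .
$$
These approximate values are not used in the proofs.

\begin{theorem}\label{th:main}
Let $\rho$ run over the non-integer numbers exceeding $1$. Then $s(\rho)>\si_n$ for $n-1<\rho<n$, and
$$
\lim_{\rho\to n-0}s(\rho)=\si_n\quad(n=2,3,\ldots),\qquad
\lim_{\rho\to\infty}s(\rho)=\si_\infty .
$$
In particular, an entire function of order $\rho>1$ with zeros on a ray satisfies $\si(f)\ge\Delta(f)/2$, and $1/2$ is the best constant independent of $\rho$.
\end{theorem}

Explicit two-sided estimates are given in \eqref{eq:lower} and \eqref{eq:upper} below. Our second result shows how the limit $\si_\infty$ is approached.

\begin{theorem}\label{th:second}
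Write $\rho=n-\eps$ with an integer $n$ and $0<\eps<1$, and put $a=\log\frac{\pi}{2x_\infty}\approx0.817$. Then, uniformly in $\eps$,
$$
s(\rho)=\si_\infty\Big(1+\frac{x_\infty}{\rho}\,\eps\coth\frac{a}{2\eps}\Big)+o\Big(\frac1\rho\Big),\qquad\rho\to\infty .
$$
\end{theorem}

Both theorems rest on a sharp inequality for the primary factor.

\begin{theorem}\label{th:factor}
For every $2\le n\le\infty$ there is a number $c_n\ge0$ such that
\begin{equation}\label{eq:factor}
U_n(w)-c_n\Re e^w\le\si_ne^{\Re w},\qquad w\in\bC .
\end{equation}
For $n\ge3$ one has $0<c_n<\si_n$, and equality holds only at $w=x_n\pm\pi i/2$ (modulo $2\pi in$ if $n$ is finite).
\end{theorem}

For finite $n$, inequality \eqref{eq:factor} reads $L_n(z)-c_n\Re z^n\le\si_n|z|^n$.

\begin{remark}
The lower bound in Theorem~\ref{th:main} is the easy half. It comes from estimating $f$ along one ray on which all primary factors are large. We regard this estimate, as well as the case $n=2$, as belonging to the method of \cite{Po1}, \cite{Po2}. The main new point is that this bound is asymptotically attained.

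For $\rho<1$ the extremal functions have sparse zeros of high multiplicity. For $\rho>1$ we let each such zero be followed, after a gap, by a long stretch of further zeros. They imitate the term $-c_n\Re z^n$, which itself grows too fast to be allowed.

The reduction to measures in \S\ref{sec:main} is an instance of Azarin's method of limit sets \cite{Az}. The curve in Lemma~\ref{lm:curve} is a deformation of the curve of maximal modulus of the primary factor found by Denjoy \cite{De}.
\end{remark}

\begin{remark}
We begin with Theorem~\ref{th:factor}, and deduce Theorems~\ref{th:main} and~\ref{th:second} from it in \S\ref{sec:main} and \S\ref{sec:second}.
\end{remark}

\section{On the primary factor with one additional term}\label{sec:factor}

Here we prove Theorem~\ref{th:factor}. Throughout the paper $\bH$ is the upper half-plane, $w=x+iy$, and $\al=1/n$. For $n=\infty$ all formulas are understood as their limits when $\al\to0$. Put
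$$
J(w)=\frac{\al}{e^{\al w}-1},
$$
so that $J(w)=1/w$ for $n=\infty$. Since $L_n(z)=\Re\int_0^z\xi^{n-1}(\xi-1)^{-1}d\xi$, we have
\begin{equation}\label{eq:U}
U_n(w)=\Re\int_{-\infty}^we^uJ(u)\,du .
\end{equation}
In particular, $U_n-U_\infty\to0$ locally uniformly in $\bC$. On the line $y=\pi/2$ formula \eqref{eq:U} becomes
\begin{equation}\label{eq:line}
U_n(x+\pi i/2)=\int_{-\infty}^xe^sp_n(s)\,ds,
\end{equation}
where $p_n(s)=-\Im J(s+\pi i/2)$, that is,
\begin{equation}\label{eq:p}
p_n(s)=\frac{\al\sin(\al\pi/2)}{4\sinh^2(\al s/2)+4\sin^2(\al\pi/4)}
=\frac{(\al/2)\cot(\al\pi/4)}{1+\sinh^2(\al s/2)/\sin^2(\al\pi/4)} .
\end{equation}

\begin{lemma}\label{lm:line}
The function $e^{-x}U_n(x+\pi i/2)$ has a unique maximum point $x_n$, and $x_n>0$. This function is smaller than $p_n(x)$ exactly when $x<x_n$, and $\si_n=p_n(x_n)$. Moreover,
$$
\tfrac12=\si_2<\si_3<\ldots<\si_\infty,\qquad \si_n=\si_\infty+O(n^{-2}),\qquad x_n\to x_\infty .
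$$
\end{lemma}

\begin{proof}
Call the function $\phi$. It is positive, tends to $0$ at $\pm\infty$, and satisfies $\phi'=p_n-\phi$. Hence $(e^x\phi')'=e^xp_n'$. So $e^x\phi'$ increases from $0$ on $(-\infty,0]$ and strictly decreases on $[0,\infty)$. This gives the first two assertions.

The inequality $\log t\le(t^2-1)/2$ with $t=|1-z|$ says that
\begin{equation}\label{eq:two}
L_2(z)\le|z|^2/2 .
\end{equation}
Equality holds at $z=1+i$, so $\si_2=1/2$. By the last expression in \eqref{eq:p}, $p_n(s)$ strictly increases with $n$. Hence so does $\si_n$.

Let $w=s+\pi i/2$. If $|\al w|\le1$, then $J(w)=1/w-\al/2+O(\al^2|w|)$. Otherwise $p_\infty(s)=\pi/(2|w|^2)\le2\al^2$. In both cases $0\le p_\infty(s)-p_n(s)\le C\al^2(1+|s|)$, and therefore $\si_n=\si_\infty+O(\al^2)$. Finally, $x_n\to x_\infty$ because $p_n(x_n)=\si_n$ and all $p_n$, including $p_\infty$, strictly decrease on $[0,\infty)$.
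\end{proof}

\begin{lemma}\label{lm:decay}
Let $A\ge4$ and $\sqrt A\le n<\infty$. Then $|L_n(z)|\le4A^{-1/2}|z|^n$ whenever $|z-1|\ge A/n$. Consequently, $e^{-x}U_\infty(w)\to0$ as $w\to\infty$.
\end{lemma}

\begin{proof}
Let $z=re^{i\theta}$ with $0\le\theta\le\pi$, and put $\theta_0=\sqrt A/n\le1$. If $\theta\ge\theta_0$, the segment $[0,z]$ is at distance at least $\theta_0/2$ from $1$. Integration along it gives $|L_n(z)|\le2A^{-1/2}r^n$.

If $\theta<\theta_0$, then $|r-1|\ge A/(2n)$. Integration along the circular arc from $re^{i\theta_0}$ to $z$ adds at most $\theta_0r^n/|r-1|\le2A^{-1/2}r^n$. The last assertion follows by letting $n\to\infty$.
\end{proof}

Inequality \eqref{eq:two} is Theorem~\ref{th:factor} for $n=2$, with $c_2=0$. For the rest of this section $3\le n\le\infty$. Given a real $c$, put
$$
V(w)=U_n(w)-c\Re e^w .
$$
Then $V_x-iV_y=e^w(J-c)$. So at a critical point of $e^{-x}V$ with critical value $m$ one has
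\begin{equation}\label{eq:crit}
J(w)=c+me^{-iy}.
\end{equation}

We first describe the solutions of \eqref{eq:crit} with $m>0$. Since $e^{\al w}=(J+\al)/J$, the number $e^{-i\al y}(J+\al)\overline J$ is real. For $0<y<\pi n$ this turns \eqref{eq:crit} into
\begin{equation}\label{eq:T}
m+\frac{c(c+\al)}{m}=T(y),\qquad T(y):=\al\cot(\al y)\sin y-(\al+2c)\cos y .
\end{equation}
For $n=\infty$ the same relation expresses the equality $\Im(1/J)=y$. Conversely, if $0<y<\pi$ and $m>0$ satisfy \eqref{eq:T}, then $c+me^{-iy}$ lies in the lower half-plane, and \eqref{eq:crit} has exactly one solution with imaginary part $y$.

Assume that $c\ge0$ and $c+\al>0$. The left-hand side of \eqref{eq:T} increases for $m\ge c+\al$, starting from the value $\al+2c=T(\pi)$. Let $\Gamma$ be the set of solutions $w$ of \eqref{eq:crit} with $m>c+\al$ such that
$$
\text{either}\quad 0<y<\pi,\qquad\text{or}\quad y=0\ \text{ and }\ m+\frac{c(c+\al)}m\le T(0)=1-\al-2c .
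$$
On $\Gamma$ we regard $m$ as a function of $w$ and put $D=V-me^x$.

\begin{lemma}\label{lm:curve}
The function $D$ has at most one zero on $\Gamma$. If $c=0$ and $n<\infty$, then $\Gamma$ has a point on the line $y=\pi/2$, and $D<0$ at this point.
\end{lemma}

\begin{proof}
We have $T'(y)=(\al+2c-\kappa(y))\sin y$, where $\kappa$ is the derivative of $\al\cot(\al y)\sin y$ with respect to $\cos y$. We claim that on $(0,\pi)$ the function $\kappa$ exceeds $\al$ and strictly increases to $+\infty$. For $n=\infty$ this is clear from
$$
\kappa(y)=\frac1{y^2}-\frac{\cot y}{y}=\sum_{j\ge1}\frac{2}{\pi^2j^2-y^2}.
$$
For finite $n$ use the Chebyshev polynomials $P_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$. With $\xi=\cos\al y$ one has $\cot(\al y)\sin y=\cos y+P_{n-2}(\xi)$, whence
$$
\kappa=\al+\al^2P_{n-2}'(\xi)/P_{n-1}(\xi).
$$
As $y$ goes from $0$ to $\pi$, the point $\xi$ decreases from $1$ to the largest zero of $P_{n-1}$. By interlacing, the $j$-th largest zero of $P'_{n-2}$ is smaller than the $j$-th largest zero of $P_{n-1}$. So on this range the quotient is positive and has a negative logarithmic derivative, and it has a pole at the left end. The claim follows.

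Thus there is $y_1\in[0,\pi)$ such that $T$ strictly increases on $[0,y_1]$ and strictly decreases on $[y_1,\pi]$. If $c=0$, then $y_1=0$. The non-real part of $\Gamma$ is therefore an arc $w(y)$ parametrized by the interval $(y_0,\pi)$ on which $T>T(\pi)$, where $0\le y_0\le y_1$.

If $\Gamma$ contains real points, then $T(0)>T(\pi)$ and $y_0=0$. In this case the real points form an interval of the positive axis with left endpoint $w(+0)$, and $m=J-c$ decreases along it.

By \eqref{eq:crit} we have $dV=\Re(me^x\,dw)=me^x\,dx$ along $\Gamma$. Hence
\begin{equation}\label{eq:dD}
dD=-e^x\,dm .
\end{equation}
When $y\to\pi$ we have $m\to c+\al$ and $J\to-\al$, so $x\to-\infty$. (For $n=\infty$ note that $|1/w-c|>c$ bounds $x$ from above.) Thus $D\to0$. Since $m$ decreases on $[y_1,\pi)$, formula \eqref{eq:dD} gives $D<0$ on this part of the arc. The rest of $\Gamma$ is a path along which $m$ is strictly monotone, so it contains at most one zero of $D$. Both assertions follow.
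\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:factor}]
Write $\si=\si_n$ and $w_n=x_n+\pi i/2$. Define
\begin{equation}\label{eq:c}
c_n=\Re J(w_n),\qquad \tau=\al\cot(\al\pi/2)\le2/\pi .
\end{equation}
Note that $T(\pi/2)=\tau$ for every $c$. By Lemma~\ref{lm:line}, $J(w_n)=c_n-i\si$. This is \eqref{eq:crit} with $c=c_n$ and $m=\si$. So \eqref{eq:T} gives
\begin{equation}\label{eq:quad}
(\al+2c_n)^2=\al^2+4\si(\tau-\si).
\end{equation}

Let us check that $c_n>0$. Since $x_n>0$, we have $\al+2c_n=\Re(\al\coth(\al w_n/2))>0$, which settles the case $n=\infty$. For finite $n$ it suffices, by \eqref{eq:quad}, to show that $\si<\tau$. Take the point $x'+\pi i/2$ provided by Lemma~\ref{lm:curve} for $c=0$. There $J=-i\tau$, so $x'>0$ and $p_n(x')=\tau$. The inequality $D<0$ and Lemma~\ref{lm:line} give $x'<x_n$. Hence $\si=p_n(x_n)<\tau$.

From now on $c=c_n$. Since $2\si>1>2/\pi+1/3\ge\tau+\al$, formula \eqref{eq:quad} yields $(\al+2c)^2<(2\si-\al)^2$, that is,
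$$
\si>c+\al .
$$
Therefore $w_n\in\Gamma$, and $D(w_n)=0$.

For finite $n$ the function $e^{-x}V$ has period $2\pi in$, and its upper limit as $x\to\pm\infty$ is at most $c+\al$. For $n=\infty$ the same bound holds as $w\to\infty$, by Lemma~\ref{lm:decay}. So $e^{-x}V$ attains its maximum $m\ge\si>c+\al$. Let $w$ be any maximum point. By symmetry we may assume that $0\le y\le\pi n$.

The point $w$ satisfies \eqref{eq:crit}, so $|J-c|>c+\al$. For finite $n$ and $z=e^{\al w}$ this means $|c+\al-cz|>(c+\al)|z-1|$, which forces $\Re z>0$. Thus $\al y<\pi/2$. If $y>0$, then $\Im J<0$, so $\sin y>0$. This leaves the cases $y>2\pi$, $y=0$ and $0<y<\pi$.

Suppose that $y>2\pi$. Then $n\ge5$, so $\al\le\tau\tan(\pi/10)<\tau/3$. As $\theta\cot\theta$ decreases, $0<\al\cot(\al y)\le\tau/4$. Also $\si/\tau>\pi/4>3/4$, so $4\si(\tau-\si)<3\tau^2/4$. By \eqref{eq:quad} and the Cauchy inequality,
$$
T(y)^2\le\Big(\frac1{16}+\frac19+\frac34\Big)\tau^2<\tau^2 .
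$$
But \eqref{eq:T} and $m\ge\si$ give $T(y)\ge\tau$, a contradiction.

Suppose that $y=0$. At a maximum point $V_{xx}=-V_{yy}\ge0$. Since $J'=-J(J+\al)$, this reads $m\ge(c+m)(c+m+\al)$, which is the inequality in the definition of $\Gamma$.

So in both remaining cases $w\in\Gamma$ and $D(w)=0$. By Lemma~\ref{lm:curve}, $w=w_n$ and $m=\si$.
\end{proof}

From \eqref{eq:c} and Lemma~\ref{lm:line} we also get
\begin{equation}\label{eq:cinf}
c_n\to c_\infty=\Re\frac1{w_\infty}=\frac{2x_\infty}{\pi}\,\si_\infty=e^{-a}\si_\infty .
\end{equation}
In particular, $a>0$.

\section{Proving Theorem~\ref{th:main}}\label{sec:main}

From now on $n\ge2$ is finite and $\rho=n-\eps$ with $0<\eps<1$.

We use Hadamard's theorem in the following form, see \cite[Ch.~4]{HK}. Let $v$ be subharmonic in $\bC$ and harmonic near $0$, with $v(z)\le C(1+|z|^\rho)$. Then its Riesz measure $\nu$ has mass $O(r^\rho)$ in the disc $|z|\le r$, and $v(z)-\int L_n(z/t)\,d\nu(t)$ is a harmonic polynomial of degree less than $n$.

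Call a positive measure $\nu$ on $(0,\infty)$ {\it admissible} if $\nu((0,1])\ge1$ and $t^{-\rho}\nu((0,t])$ is bounded for $t>0$. Put
$$
v_\nu(z)=\int L_n(z/t)\,d\nu(t),\qquad \si(\nu)=\sup_{z\ne0}|z|^{-\rho}v_\nu(z).
$$
Outside any neighborhood of $1$ one has $|L_n(z)|\le C\min(|z|^n,|z|^{n-1})$. As $n-1<\rho<n$, this controls the tails of all integrals in the next proof.

\begin{proposition}\label{pr:red}
The number $s(\rho)$ is the infimum of $\si(\nu)$ over admissible measures.
\end{proposition}

\begin{proof}
Let $f$ have finite type, positive zeros and $\Delta(f)=1$. Take $r_j\to\infty$ with $r_j^{-\rho}n_f(r_j)\to1$. The measures with distribution functions $r_j^{-\rho}n_f(r_jt)\le Ct^\rho$ have a vaguely convergent subsequence, and its limit $\nu$ is admissible. By Hadamard's theorem, $r_j^{-\rho}\log|f(r_jz)|\to v_\nu(z)$ off the positive axis along this subsequence. Thus $v_\nu(z)\le\si(f)|z|^\rho$ there, and everywhere by subharmonicity. So $\si(\nu)\le\si(f)$.

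Conversely, let $\nu$ be admissible. Put $\chi_j(t)=\max(0,1-|\log t|/j)$ and $\nu_j=\chi_j\nu$. The function $L_n(z)\log|z|$ is bounded near $1$, so
$$
|v_{\nu_j}(z)-\chi_j(|z|)v_\nu(z)|\le\frac1j\int\Big|L_n(z/t)\log\frac{|z|}t\Big|\,d\nu(t)\le\frac Cj|z|^\rho
$$
off the positive axis. Hence $v_{\nu_j}(z)\le(\si(\nu)+C/j)|z|^\rho$.

Each $\nu_j$ has compact support. Therefore $|z|^{-\rho}|v_{\nu_j}(z)|$ and $|z|^{-\rho}\nu_j((0,|z|])$ tend to $0$ as $z\to0$ and as $z\to\infty$. Choose an annulus $A_j$ which contains the support and outside which both are less than $2^{-j}$. Choose $R_j$ so that the annuli $R_jA_j$ are disjoint, lie in $|z|>1$ and tend to infinity. Put
$$
N(t)=\sum_jR_j^\rho\,\nu_j((0,t/R_j]).
$$
Then
$$
1\le\limsup_{t\to\infty}t^{-\rho}N(t)<\infty,\qquad
\limsup_{z\to\infty}|z|^{-\rho}v_{dN}(z)\le\si(\nu).
$$

Let $f$ be the canonical product of genus $n-1$ with positive zeros and $n_f(t)=\lfloor N(t)\rfloor$. It has finite type. On every ray other than the positive one, integration by parts gives
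$$
\big|\log|f(z)|-v_{dN}(z)\big|\le\int_1^\infty\frac{|z|^n\,dt}{t^n|z-t|}=O(|z|^{n-1}).
$$
The indicator of a function of finite type is continuous and its maximum is the type \cite[Ch.~I]{Le}. So $\si(f)\le\si(\nu)$, while $1\le\Delta(f)<\infty$. A dilation of the variable makes the upper density equal to $1$ without increasing the type.
\end{proof}

Put $z_n=e^{\al w_n}$, where $w_n=x_n+\pi i/2$. By \eqref{eq:line}, the function $t\mapsto L_n(z_n/t)$ is positive and decreasing. So $v_\nu(z_n)\ge L_n(z_n)=\si_ne^{x_n}$ for every admissible $\nu$, and
\begin{equation}\label{eq:lower}
s(\rho)\ge\si_ne^{\eps x_n/n}>\si_n .
\end{equation}

For the opposite estimate we lower the order of $L_n(z)-c\Re z^n$ from $n$ to $\rho$ by a change of variable. Given $\la>0$, put $\beta=e^{-\la}$ and $t_1=\cosh^2(\la/2)>1$. Let $b(z)$ be the conformal map of $\bC\setminus[t_1,\infty)$ onto the unit disc defined by
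\begin{equation}\label{eq:b}
z=\frac{4t_1b}{(1+b)^2}.
\end{equation}
It maps $\bH$ onto the upper half-disc. Also $b(1)=\beta$, and
\begin{equation}\label{eq:db}
\frac{zb'(z)}{b(z)}=\frac{1+b}{1-b}=\Big(1-\frac z{t_1}\Big)^{-1/2},\qquad \frac{b'(1)}{b(1)}=\coth\frac\la2 .
\end{equation}
Define
$$
\psi(z)=z\Big(\frac{1+b(z)}{1+\beta}\Big)^{2\al\eps}.
$$
By \eqref{eq:b},
\begin{equation}\label{eq:psi}
|\psi|^n=|z|^\rho\,|b/\beta|^\eps,\qquad \arg\psi=\al\rho\arg z+\al\eps\arg b\quad\text{in }\bH .
\end{equation}

\begin{proposition}\label{pr:upper}
Let $c>0$ and $H(z)=L_n(z)-c\Re z^n$. If $\sinh^2(\la/2)\ge1/(nc)$, then $H\circ\psi=v_\nu$ for an admissible measure $\nu$. Consequently,
\begin{equation}\label{eq:Q}
s(\rho)\le\sup_z Q(z),\qquad Q(z):=\frac{H(\psi(z))}{|\psi(z)|^n}\,\Big|\frac{b(z)}\beta\Big|^\eps .
\end{equation}
\end{proposition}

\begin{proof}
Since $\al\rho+\al\eps=1$, the function $\psi$ maps $\bH$ into itself. It commutes with conjugation, is negative on the negative axis, and has a positive derivative on $(0,t_1)$. So $z=1$ is the only solution of $\psi(z)=1$, and it is simple.

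It follows that $v=H\circ\psi$ is harmonic off $\{1\}\cup[t_1,\infty)$ and has unit Riesz mass at $1$. By symmetry it extends continuously to the slit. Its gradient is $O(|z-t_1|^{-1/2})$ near $t_1$. Thus $v$ is subharmonic in $\bC$ provided its derivative in the upward direction is nonnegative on the upper side of the slit.

Put $d=1+1/(nc)$. At a point $t>t_1$ this derivative equals $t^{-1}\Im F$, where
$$
F=-2z\frac{\partial v}{\partial z}=nc\cdot\frac{z\psi'}{\psi}\cdot\psi^n\cdot\frac{\psi-d}{\psi-1}.
$$
On the upper side of the slit $b=e^{i\theta}$ with $0<\theta<\pi$, and $t=t_1/\cos^2(\theta/2)$. We estimate the arguments of the three non-constant factors.

By \eqref{eq:db} the first one equals $\al(\rho+i\eps\cot(\theta/2))$. As $\eps<\rho$, its argument lies between $0$ and $(\pi-\theta)/2$.

The second one has argument $\eps\theta$, which lies between $0$ and $\theta$.

For the third one note that $1/\beta\ge t_1$, so $\psi(t_1)=t_1^{\al\rho}\beta^{-\al\eps}\ge t_1\ge d$. Since $2\al\rho\ge1$, we get
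$$
|d/\psi|\le(t_1/t)^{\al\rho}\le\cos(\theta/2).
$$
The argument of the third factor is the angle under which $[1,d]$ is seen from $\psi\in\bH$. It is positive and less than $\arg(1-d/\psi)\le\arcsin|d/\psi|\le(\pi-\theta)/2$.

Adding up, $0<\arg F<\pi$. So $v$ is subharmonic. By \eqref{eq:psi} it is at most $C|z|^\rho$, so its Riesz measure $\nu$ is admissible. The harmonic polynomial $v-v_\nu$ has degree less than $n$ and is $O(|z|^n)$ at the origin. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\la=2/\sqrt{nc}$ in Proposition~\ref{pr:upper} and use $|b|\le1$. For $n\ge3$ we choose $c=c_n$ and apply Theorem~\ref{th:factor}. For $n=2$ we choose $c=\eps$ and apply \eqref{eq:two}. This gives
\begin{equation}\label{eq:upper}
s(\rho)\le\si_n\exp\frac{2\eps}{\sqrt{nc_n}}\quad(n\ge3),\qquad
s(\rho)\le\Big(\frac12+\eps\Big)e^{\sqrt{2\eps}}\quad(n=2).
\end{equation}
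All assertions now follow from \eqref{eq:lower}, \eqref{eq:upper}, \eqref{eq:cinf} and Lemma~\ref{lm:line}.
\end{proof}

\section{Proving Theorem~\ref{th:second}}\label{sec:second}

It is enough to consider a sequence of orders $\rho=n-\eps\to\infty$ along which
$$
\eps\to\eps_0\in[0,1],\qquad n\big(s(\rho)/\si_n-1\big)\to\Lambda\in[0,\infty].
$$
All limits below are taken along this sequence or its subsequences. Since $\si_n=\si_\infty+O(n^{-2})$, we must show that
\begin{equation}\label{eq:goal}
\Lambda=x_\infty\,\eps_0\coth\frac a{2\eps_0},
\end{equation}
where the right-hand side is $0$ for $\eps_0=0$.

\begin{lemma}\label{lm:up}
The number $\Lambda$ does not exceed the right-hand side of \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Fix $a'\in(0,a)$. For large $n$, Proposition~\ref{pr:upper} applies with $c=c_n$ and $\la=a'/\eps$. Choose $z\in\bH$, depending on $n$, with $Q(z)\ge\sup Q-n^{-2}$. By \eqref{eq:lower}, $Q(z)\ge\si_n-n^{-2}$. The first factor in \eqref{eq:Q} is at most $\si_n$ and the second is at most $e^{a'}$. Therefore at the point $z$ we have
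$$
\frac{H(\psi)}{|\psi|^n}\ge e^{-a'}\si_\infty-o(1),\qquad 1-o(1)\le|b/\beta|^\eps\le e^{a'}.
$$
Since $e^{-a'}\si_\infty>c_\infty$, Lemma~\ref{lm:decay} shows that $\psi(z)=1+O(1/n)$. Then $z=1+O(1/n)$ by \eqref{eq:psi}.

The point $t_1\ge\cosh^2(a'/2)$ stays away from $1$, so \eqref{eq:db} gives
\begin{equation}\label{eq:logb}
\log|b(z)/\beta|=\coth(\la/2)\log|z|+O(n^{-2}).
\end{equation}
In particular, the second factor tends to $1$, and so the first tends to $\si_\infty$. Hence equality holds in \eqref{eq:factor} for $n=\infty$ at every limit point of the bounded sequence $n\log\psi(z)$. By Theorem~\ref{th:factor}, $n\log|\psi(z)|\to x_\infty$. By \eqref{eq:psi}, $n\log|z|\to x_\infty$ as well. Now \eqref{eq:logb} yields
$$
s(\rho)\le\si_n\Big(1+\frac{x_\infty}{n}\,\eps\coth\frac{a'}{2\eps}\Big)+o(1/n).
$$
It remains to let $a'\to a$.
\end{proof}

For the reverse inequality we will show that the zeros away from the point $1$ produce, in the limit, a Cauchy transform of the following kind.

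\begin{lemma}\label{lm:ext}
Let $\gamma\ge0$, and let $\mu$ be a positive measure on $[0,\infty)$ for which $(1+t)^{-1}$ and $(t-1)^{-2}$ are integrable. Put
$$
g(z)=\gamma+\int\frac{d\mu(t)}{t-z},\qquad I=\int\frac{d\mu(t)}{(t-1)^2}.
$$
Suppose that $g(1)=c_\infty$, and that $|z^{\eps_0}g(z)|\le\si_\infty$ in $\bH$ for some $\eps_0\in(0,1]$. Then
$$
\eps_0+I/c_\infty\ge\eps_0\coth\frac a{2\eps_0}.
$$
\end{lemma}

\begin{proof}
The function $g$ has no zeros in $\bH$ and satisfies $0\le\arg g\le\pi$ there. It is positive on the negative axis. Take the map $b$ corresponding to $\la=a/\eps_0$, and define in $\bH$
$$
G(z)=\log\frac{z^{\eps_0}g(z)}{\si_\infty\, b(z)^{\eps_0}},\qquad R(z)=\sqrt{t_1-z},
$$
where $\Re R>0$ and $\Im R<0$. Since $\Re G\le-\eps_0\log|b|$, we have
$$
\Im(GR)\ge\Im G\cdot\Re R+\eps_0|\Im R|\log|b| .
$$

The last term tends to $0$ at every real point. Indeed, $|b|=1$ on $[t_1,\infty)$, $\Im R=0$ on $(-\infty,t_1]$, and the term is $O(|z|\,|\log|z||)$ near $0$.

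In the first term, $\Im G$ is bounded and its lower limit is nonnegative at the points of $(-\infty,t_1)\setminus\{0\}$, while $\Re R=0$ on $[t_1,\infty)$.

Thus the harmonic function $\Im(GR)$ has nonnegative lower limits on $\bR\setminus\{0\}$, and it is at least $-C(1+|z|)^{1/2}$ in $\bH$. By the Phragm\'en--Lindel\"of principle, $\Im(GR)\ge0$ in $\bH$.

By dominated convergence, $g(1+iy)=c_\infty+iyI+o(y)$ as $y\to+0$. By \eqref{eq:cinf}, $\si_\infty b(1)^{\eps_0}=c_\infty$. Using \eqref{eq:db} we obtain
$$
G(1+iy)=iy\Big(\eps_0+\frac I{c_\infty}-\eps_0\coth\frac a{2\eps_0}\Big)+o(y).
$$
Since $R(1)>0$, the expression in parentheses is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
By Lemma~\ref{lm:up}, $\Lambda$ is finite, and \eqref{eq:goal} holds if $\eps_0=0$. Let $\eps_0>0$. For each order in our sequence choose an admissible $\nu$ with $\si(\nu)\le s(\rho)+n^{-2}$. Below $C$ denotes positive constants independent of $n$.

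\medskip\noindent
{\it Step 1. The location of the mass.} Put
$$
k(t)=L_n(z_n/t)-L_n(z_n)\quad(t\le1),\qquad k(t)=L_n(z_n/t)\quad(t>1).
$$
Then $k\ge0$. The inequality $v_\nu(z_n)\le\si(\nu)|z_n|^\rho$ takes the form
\begin{equation}\label{eq:excess}
\big(\nu((0,1])-1\big)\si_ne^{x_n}+\int k\,d\nu\le\frac{\si_\infty e^{x_\infty}(\Lambda-\eps_0x_\infty)+o(1)}{n}.
\end{equation}

Write $t=e^{\al u}$. By \eqref{eq:line}, $k(t)$ is the integral of $e^sp_n(s)$ over $(x_n,x_n-u)$ if $u\le0$, and over $(-\infty,x_n-u)$ if $u>0$. So, for fixed $\eta>0$, the function $k$ is bounded away from zero for $u\le-\eta$ and for $0<u<1$. Let $\nu'$ be the restriction of $\nu$ to $|u|<1$. It follows from \eqref{eq:excess} that, in the variable $u$, the measure $\nu'$ converges weakly to the unit mass at $u=0$.

Next note that $4\sinh^2(\al u/2)=(t-1)^2/t$. Integrating only over the last unit interval and using \eqref{eq:p}, we get
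\begin{equation}\label{eq:k1}
k(t)\ge C^{-1}\frac{\al^2t^{1-n}}{(t-1)^2},\qquad|u|\ge1 .
\end{equation}
Integrating over the last interval of an arbitrarily large fixed length, we get
\begin{equation}\label{eq:k2}
k(t)\ge\Big(\frac\pi2e^{x_\infty}-o(1)\Big)\frac{\al^2t^{1-n}}{(t-1)^2}
\quad\text{uniformly for }|t-1|\ge\eta .
\end{equation}
Put $\mu_n=\al t^{1-n}(\nu-\nu')$. By \eqref{eq:excess} and \eqref{eq:k1},
\begin{equation}\label{eq:mun}
\int\frac{d\mu_n(t)}{(t-1)^2}\le C .
\end{equation}

\medskip\noindent
{\it Step 2. The limiting Cauchy transform.} We have $2z\,\partial v_\nu/\partial z=-nz^ng_n(z)$, where
$$
g_n(z)=\int\frac{\al t^{1-n}\,d\nu(t)}{t-z}.
$$
Put $M_n=g_n(-1)$. On compact subsets of $\bH$ the functions $g_n$ and $g_n'$ are $O(M_n)$. If $\arg\zeta$ stays in a compact subset of $(0,\pi)$, integration by parts gives
$$
L_n(\zeta)-\Re\frac{\al\zeta^n}{\zeta-1}=\al\Re\int_0^\zeta\frac{\xi^n\,d\xi}{(\xi-1)^2}
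=O\Big(\frac{\al^2|\zeta|^n}{1+|\zeta|}\Big).
$$
Hence $v_\nu(z)=-\Re(z^ng_n(z))+O(\al M_n|z|^n)$ locally uniformly in $\bH$.

A rotation of $z$ by an angle $O(\al)$ gives $z^n$ any prescribed argument and changes $g_n(z)$ by $O(\al M_n)$. Therefore $v_\nu(z)\le\si(\nu)|z|^\rho$ implies
$$
|z^\eps g_n(z)|\le\si(\nu)+O(\al M_n).
$$
Since $\Re g_n(i)+\Im g_n(i)\ge M_n$, the numbers $M_n$ are bounded.

We may thus assume that the measures $(1+t)^{-1}\mu_n$ converge weakly on $[0,\infty]$. Write the limit as $(1+t)^{-1}\mu$ plus a mass $\gamma$ at infinity. The contribution of $\nu'$ to $g_n$ is $O(\al)$ on compact subsets of $\bH$. So $g_n$ converges in $\bH$ to
$$
g(z)=\gamma+\int\frac{d\mu(t)}{t-z},\qquad\text{and}\qquad|z^{\eps_0}g(z)|\le\si_\infty .
$$
By \eqref{eq:mun}, $\mu$ has no mass at $1$. By \eqref{eq:excess} and \eqref{eq:k2},
\begin{equation}\label{eq:I}
I=\int\frac{d\mu(t)}{(t-1)^2}\le\frac2\pi\,\si_\infty(\Lambda-\eps_0x_\infty).
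\end{equation}

\medskip\noindent
{\it Step 3. The value $g(1)$.} Let $w$ range over a compact subset of $\bH$ and put $z=e^{\al w}$. By Step 1, the contribution of $\nu'$ to $g_n(z)$ tends to $-1/w$. We have $|t-1|\le C|t-z|$ for all $t>0$. So, by \eqref{eq:mun}, the part of $\mu_n$ on $|t-1|<\eta$ contributes $O(\eta)$. It follows that
$$
g_n(e^{\al w})\to g(1)-1/w\quad\text{locally uniformly in }\bH .
$$

Consider the harmonic functions $W_n(w)=v_\nu(e^{\al w})$ near $w_\infty$. They satisfy
$$
2\,\partial W_n/\partial w=-e^wg_n(e^{\al w}),\qquad W_n(w)\le\si(\nu)e^{\al\rho x}.
$$
Moreover, $W_n(w_n)\to\si_\infty e^{x_\infty}$ by \eqref{eq:excess}. Hence they converge to a harmonic function $W\le\si_\infty e^x$, with equality at $w_\infty$. So $W_y(w_\infty)=0$, which means that $e^{w_\infty}(1/w_\infty-g(1))$ is real. As $e^{w_\infty}$ is purely imaginary,
$$
g(1)=\Re(1/w_\infty)=c_\infty .
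$$

\medskip
Now Lemma~\ref{lm:ext} applies to $g$. Together with \eqref{eq:I} and \eqref{eq:cinf} it gives
$$
\Lambda\ge x_\infty\Big(\eps_0+\frac I{c_\infty}\Big)\ge x_\infty\,\eps_0\coth\frac a{2\eps_0}.
$$
In view of Lemma~\ref{lm:up}, this proves \eqref{eq:goal}.
\end{proof}

\section{Final Remarks}

\noindent{\bf I.} Theorem~\ref{th:second} shows that $s(\rho)$ does not extend continuously to large integers. Just to the left of an integer $n$ it equals $\si_\infty+o(1/n)$. Just to the right it is larger by
$$
\frac{\si_\infty x_\infty\coth(a/2)+o(1)}{n}\approx\frac{0.95}{n}.
$$
Our arguments give the exact value on the left side only.

\begin{Prob}
Does $\lim_{\rho\to n+0}s(\rho)$ exist for $n=1,2,\ldots$, and what is its value? What is $\sup_{\rho>1}s(\rho)$?
\end{Prob}

\medskip\noindent{\bf II.} Proposition~\ref{pr:red} turns Problem~\ref{pb:1} into a linear extremal problem for measures. The measures of Proposition~\ref{pr:upper} consist of one atom, a gap and a continuous tail. They are optimal up to $o(1/\rho)$, but we have no reason to believe that they are optimal for a fixed $\rho$.

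\begin{Prob}
Describe the extremal measures for a fixed $\rho>1$. Are they discrete?
\end{Prob}

\medskip\noindent{\bf III.} For $\rho<1$ the least type is also known when both the upper and the lower density of the zeros are prescribed \cite{BS}. The functions constructed in Proposition~\ref{pr:red} have lower density zero.

\begin{Prob}
Find the limit behavior of the least type as $\rho\to\infty$ when a positive lower density is prescribed as well.
\end{Prob}

\end{document}
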